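# Sharp Conditions for Testing Independence of High-Dimensional Nonstationary Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang (2026) proposed a test of independence for two high-dimensional nonstationary time series that needs no prewhitening. Its null theory requires more than eight moments, fast decay of temporal dependence, dimensions proportional to the sample size, and restricted bandwidths. For every moment order above two and every polynomial rate of short-range dependence, we give a condition on the dimensions and bandwidths that is necessary and sufficient for the normal approximation to hold over the model class. Under this condition, the dependent wild bootstrap is consistent over the class if and only if its bandwidth diverges and is of smaller order than the sample size. We also find the optimal form of the accompanying moment inequality for quadratic forms.

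## 1 Introduction

### 1.1 Overview

Let $\mathbf x_t\in\mathbf R^{d_1}$ and $\mathbf y_t\in\mathbf R^{d_2}$, $t=1,\dots,T$, be centered time series, and let $H_0$ be the hypothesis that they are independent. The statistic of Zhang (2026) adds the products $(\mathbf x_t^\top\mathbf x_{t-\ell})(\mathbf y_u^\top\mathbf y_{u-\ell})$ over $\lambda_1\le\ell\le\lambda_2$ and $|t-u|\le h$. The gap $\lambda_1$ suppresses the bias caused by serial correlation. A bootstrap with bandwidth $\mathcal K_T$ supplies the critical value.

Suppose that the series have $M$ moments and that their cumulative dependence beyond lag $s$ is $O(s^{-\alpha})$. Put $L=\lambda_2-\lambda_1+1$ and $H=h+1$. Our main result is that, for all $M>2$ and $\alpha>0$, the normal approximation holds for every nondegenerate null model if and only if

$$
\begin{gathered}
\mathfrak a_T:=\frac{THd_1d_2}{L\lambda_1^{4\alpha}}\to0,\qquad
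\mathfrak b_T:=\frac{(d_1+d_2)(H+T^{4/M-1})}{L\lambda_1^{2\alpha}}\to0,\\
\mathfrak c_T:=\frac{H}{TL}+\frac{L}{THd_1d_2}\to0 .
\end{gathered}\tag{1.1}
$$

The table compares our results with Theorems 3.3 and 3.4 of Zhang (2026), which to our knowledge are the best available for this test. The exponents are defined by $\lambda_i\asymp T^{\kappa_i}$, $H\asymp T^{\kappa_h}$, $\mathcal K_T\asymp T^{\kappa_k}$ and $\bar\kappa=\kappa_2\vee\kappa_h$.

| | Zhang (2026) | This paper |
|---|---|---|
| Moments | $M>8$ | $M>2$ |
| Decay | $\alpha>8$; $\alpha>17$ for the bootstrap | $\alpha>0$ |
| Dimensions | $d_1,d_2\asymp T$ | any satisfying (1.1) |
| $\lambda_2$ and $h$ | $\bar\kappa<1$; $\bar\kappa<1/6$ for the bootstrap | any satisfying (1.1), up to $T-1$ |
| Gap, if $d_1,d_2\asymp T$ | $\kappa_1>\frac{5}{2(\alpha-2)}$ | $\kappa_1>\frac{3+\kappa_h-\kappa_2}{4\alpha}$ (for $M\ge 8/3$) |
| $\mathcal K_T$ | $2\bar\kappa<\kappa_k<\frac12-\bar\kappa$ | $\mathcal K_T\to\infty$, $\mathcal K_T=o(T)$ |

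Section 2 describes the test and Section 3 states the results. The appendices contain the proofs.

### 1.2 Related literature

**Independence testing.** Tests based on cross-correlations were developed by Haugh (1976) and Hong (1996), and for functional data by Horváth and Rice (2015). These works treat stationary series. The statistic, the bootstrap and the dependence condition used below are all taken from Zhang (2026).

**Trimmed quadratic forms.** Chen and Qin (2010) deleted diagonal terms to remove a bias in high dimensions. For time series, nearby pairs were deleted by Wang and Shao (2020), Quanz and Dette (2025) and Zhang (2025), in problems concerning means.

**Techniques.** We use the dependence measure of Wu (2005) and approximation by finitely dependent sequences, as in Liu and Wu (2010). The combination of Lindeberg replacement with the fourth moment theorem follows Nourdin, Peccati and Reinert (2010). Fourier representations of kernel variance estimators appear in de Jong and Davidson (2000). The exponential bound inside Lemma B.2 is of the type studied by Gavinsky et al. (2015). The main new step is Proposition B.3, which decomposes an inner product after sorting the lags by their influence.

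### 1.3 Frequently-used notations

We write $|\cdot|_2$ for the Euclidean or spectral norm, $|\cdot|_F$ for the Frobenius norm of an array, and $\|\cdot\|_p$ for the $L^p$ norm. For a random vector, $[\![\mathbf u]\!]=\sup_{|\mathbf a|_2=1}\|\mathbf a^\top\mathbf u\|_M$. The standard normal distribution function is $\Phi$. Positive constants $c,C$ do not depend on $T$, the dimensions or the bandwidths. Dimensions, bandwidths and distributions may all vary with $T$.

## 2 Setting and methodology

### 2.1 The test statistic

Throughout, $1\le\lambda_1\le T/2$, $\lambda_1\le\lambda_2<T$ and $0\le h<T$ are integers. Let $\mathcal U=\sqrt{d_1d_2TLH}$ and

$$\mathcal I=\{(t,s,u,v)\in\{1,\dots,T\}^4:\ t-s=u-v\in[\lambda_1,\lambda_2],\ |t-u|\le h\}.$$

With $X_{ts}=\mathbf x_t^\top\mathbf x_s$ and $Y_{uv}=\mathbf y_u^\top\mathbf y_v$, the statistic is

$$\widehat R=\sum_{n=1}^TO_n,\qquad O_n=\frac1{\mathcal U}\sum_{\mathcal I:\ t\vee u=n}X_{ts}Y_{uv}.\tag{2.1}$$

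Zhang's normalization differs by a deterministic factor, which does not affect the test.

A lag $\ell$ contributes at least $(T-\ell)\min(H,T-\ell)$ quadruples, and at least $L/2$ lags satisfy $\ell\le3T/4$. Hence $TLH/32\le|\mathcal I|\le2TLH$, and at least $TH/4$ quadruples have lag $\lambda_1$. Fixing one coordinate, or fixing $t\vee u$, leaves at most $2LH$ quadruples.

### 2.2 Bootstrap-assisted hypothesis testing

**Definition 1 (Kernel function).** A kernel $K:\mathbf R\to[0,1]$ is the characteristic function of a symmetric random variable, is integrable, and is nonincreasing on $[0,\infty)$.

By Fourier inversion, this includes every kernel allowed in Zhang (2026). Following the dependent wild bootstrap of Shao (2010), set $\widehat R^*=\sum_nO_ne_n^*$. Here the $e_n^*$ are centered, jointly normal and independent of the data, with covariances $K_{nn'}=K((n-n')/\mathcal K_T)$. Under the conditional law $\mathbf{pr}^*$ given the data, $\widehat R^*$ is centered normal with variance

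$$V=\sum_{n,n'}K_{nn'}O_nO_{n'}.$$

The test of nominal size $\mathcal A$ rejects when $|\widehat R|$ exceeds the bootstrap quantile $\sqrt V\,\Phi^{-1}(1-\mathcal A/2)$.

## 3 Asymptotic results

### 3.1 A short-range dependence condition

Let $\mathbf z_t=g_{t,T}(\dots,e_{t-1},e_t)\in\mathbf R^d$, where the innovations $e_i$ are independent. Let $\mathbf z_{t,j}$ be obtained by replacing $e_{t-j}$ with an independent copy. Put

$$\delta_j=\sup_t[\![\mathbf z_t-\mathbf z_{t,j}]\!],\qquad\Theta(s)=\sum_{j\ge s}\delta_j,$$

with $\delta_j=0$ for $j<0$.

**Definition 2.** The process is $(M,\alpha)$-short-range dependent if it is centered, $\sup_t[\![\mathbf z_t]\!]\le C_0$, and $\Theta(s)\le C_0(1+s)^{-\alpha}$ for all $s\ge0$, where $C_0$ does not depend on $T$.

**Theorem 3.1.** *Let $M\ge4$, $\alpha>0$ and $\lambda\ge1$, and let $\mathbf z_t$ satisfy Definition 2. For any matrices $\mathbf A_{ts}$ indexed by $1\le s,t\le T$ with $t-s\ge\lambda$,*

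$$\Big\|\sum_{t,s}\big(\mathbf z_t^\top\mathbf A_{ts}\mathbf z_s-\mathbf E\,\mathbf z_t^\top\mathbf A_{ts}\mathbf z_s\big)\Big\|_{M/2}\le C\Big(\sqrt d+d\,\lambda^{-\frac{2\alpha^2}{2\alpha+1}}\Big)\Big(\sum_{t,s}|\mathbf A_{ts}|_2^2\Big)^{1/2},\tag{3.1}$$

*where $C=C(M,\alpha,C_0)$. For all integers $d,\lambda\ge1$ and $T\ge2\lambda$, this bound is attained up to a constant factor.*

When $d\asymp T$ and $\lambda\asymp T^{\kappa_1}$, the bound with factor $\sqrt d$ therefore holds exactly for $\kappa_1\ge(2\alpha+1)/(4\alpha^2)$. Theorem 3.1 of Zhang (2026) gives it for $M,\alpha>8$ and $\kappa_1>5/(2\alpha-4)$.

### 3.2 Asymptotic distribution under $H_0$

Let $\mathbf x',\mathbf y'$ be independent copies of the two processes, and define

$$\sigma_T^2=\mathrm{Var}\Big(\frac1{\mathcal U}\sum_{\mathcal I}(\mathbf x_t^\top\mathbf x'_s)(\mathbf y_u^\top\mathbf y'_v)\Big).\tag{3.2}$$

This quantity depends only on the autocovariances.

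**Definition 3.** A *null model* is a pair of $(M,\alpha)$-short-range dependent processes $\mathbf x,\mathbf y$, driven by two independent innovation sequences, with $\liminf_T\sigma_T>0$.

The last requirement holds if the covariance matrices $\boldsymbol\Sigma_x,\boldsymbol\Sigma_y$ of the two stacked samples have eigenvalues at least $c$. Indeed, $\sigma_T^2$ is a quadratic form in $\boldsymbol\Sigma_x^{\otimes2}\otimes\boldsymbol\Sigma_y^{\otimes2}$, so $\sigma_T^2\ge c^4d_1d_2|\mathcal I|/\mathcal U^2\ge c^4/32$.

**Theorem 3.2.** *Fix $M>2$, $\alpha>0$, and sequences of dimensions and bandwidths. Then*

$$\sup_x\big|\mathbf{pr}(\widehat R\le x)-\Phi(x/\sigma_T)\big|\to0\tag{3.3}$$

*holds for every null model if and only if (1.1) holds. If (1.1) holds and $M\ge4$, then also $\mathrm{Var}(\widehat R^\dagger)-\sigma_T^2\to0$, where $\widehat R^\dagger$ is (2.1) with $X_{ts}$ and $Y_{uv}$ centered at their means.*

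Zhang (2026) uses $\mathrm{Var}(\widehat R^\dagger)$ as the limiting variance. The last assertion is proved without a lower bound on $\sigma_T$, so Theorem 3.2 contains that paper's limit theorem.

**Theorem 3.3.** *Let $M>2$ and $\alpha>0$, and assume (1.1). Then*

$$\sup_x\big|\mathbf{pr}^*(\widehat R^*\le x)-\Phi(x/\sigma_T)\big|\to_p0\tag{3.4}$$

*holds for every null model if and only if $\mathcal K_T\to\infty$ and $\mathcal K_T/T\to0$. In that case the rejection probability tends to $\mathcal A$ under every null model.*

**Corollary 3.4.** *Let $M\ge8/3$, $\alpha>0$ and $d_1,d_2\asymp T$. Let $\lambda_i\asymp T^{\kappa_i}$ and $H\asymp T^{\kappa_h}$, where $0<\kappa_1<\kappa_2\le1$ and $0\le\kappa_h\le1$. Assume $\mathcal K_T\to\infty$ and $\mathcal K_T=o(T)$, and put $\kappa^*=(3+\kappa_h-\kappa_2)/(4\alpha)$.*

1. *If $\kappa_1>\kappa^*$, then (3.3) and (3.4) hold for every null model.*
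2. *If $\kappa_1=\kappa^*$, then (3.3) fails for some null model.*
3. *If $\kappa_1<\kappa^*$, then the test rejects with probability tending to one under some stationary Gaussian null model.*

**Remark 1 (The three conditions).** The quantity $\mathfrak a_T$ is the worst-case order of the squared bias. The quantity $\mathfrak b_T$ measures the interaction between serial dependence in one series and noise in the other. Its term $T^{4/M-1}$ comes from a single large innovation. The condition on $\mathfrak c_T$ is needed even for Gaussian white noise. All necessity statements concern the worst case over the class.

**Remark 2 (Two moments do not suffice).** Let $\mathbf x_t=\rho_t\mathbf g_t$, where $\mathbf g_t$ and $\mathbf y_t$ are standard Gaussian white noises. Let the $\rho_t$ be independent, equal to $T$ with probability $T^{-2}$ and to $0$ otherwise. This is a null model with $M=2$ and any $\alpha$, but $\mathbf{pr}(\widehat R=0)\to1$.

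**Remark 3 (Faster decay).** Provided $\lambda_1\to\infty$, the sufficiency proofs allow $\lambda_1^{-\alpha}$ in (1.1) to be replaced by the larger of the two actual tails $\Theta(\lambda_1)$. Under geometric decay, a sufficiently large multiple of $\log(Td_1d_2)$ is therefore an adequate gap.

## Appendix A. Preliminaries and proof of Theorem 3.1

Besides Young's inequality $|a*b|_{\ell^2}\le|a|_{\ell^2}|b|_{\ell^1}$ and Isserlis' formula for Gaussian moments, we use the following results.

**(F1)** (Burkholder, 1973.) For martingale or reverse martingale differences and $p\ge2$, the norms $\|\sum Z_k\|_p$ and $\|(\sum Z_k^2)^{1/2}\|_p$ agree up to constants depending on $p$. The latter is at most $(\sum\|Z_k\|_p^2)^{1/2}$.

**(F2)** (Hoeffding decomposition; see Efron and Stein, 1981.) A square-integrable function of the innovations is an orthogonal sum $F=\sum_SF^S$ over finite sets. The term $F^S$ depends only on $(e_i)_{i\in S}$ and integrates to zero in each of these variables.

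**(F3)** (Finner, 1992.) If finitely many $F_s\ge0$ are functions of independent variables, and each variable enters at most $k$ of them, then $\mathbf E\prod_sF_s\le\prod_s\|F_s\|_k$.

**(F4)** (Hypercontractivity; Janson, 1997, Chapter 5.) A polynomial $Z$ of degree at most four in Gaussian variables satisfies $\|Z\|_p\le C_p\|Z\|_2$ for all $p<\infty$.

**(F5)** (Nualart and Peccati, 2005, Theorem 1.) A *flattening* of a four-index array is the matrix obtained by dividing its indices into two nonempty groups. Consider homogeneous multilinear polynomials of degree four in independent standard normal variables, with variances tending to $v>0$. They converge to $N(0,v)$ if and only if all flattenings $\mathbf F$ of their symmetrized coefficient arrays satisfy $|\mathbf F|_2\to0$. The original criterion is $|\mathbf F^\top\mathbf F|_F\to0$, which is equivalent because $|\mathbf F|_2^2\le|\mathbf F^\top\mathbf F|_F\le|\mathbf F|_2|\mathbf F|_F$.

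For $I\subset\mathbf Z$, let $\mathbf E_I$ integrate out $(e_i)_{i\in I}$. These operators commute and contract every $L^p$. Put $\Delta_i=1-\mathbf E_{\{i\}}$ and $P_i=\mathbf E_{(-\infty,i)}\Delta_i$. The $P_iF$ are reverse martingale differences with sum $F-\mathbf EF$, and $[\![P_i\mathbf z_t]\!]\le[\![\Delta_i\mathbf z_t]\!]\le\delta_{t-i}$.

For random vectors in $\mathbf R^d$, Minkowski's inequality gives $\||\mathbf u|_2\|_M\le\sqrt d\,[\![\mathbf u]\!]$. Hence

$$\|\mathbf u^\top\mathbf v\|_{M/2}\le d[\![\mathbf u]\!][\![\mathbf v]\!],\qquad\|\mathbf u^\top\mathbf v\|_M\le\sqrt d\,[\![\mathbf u]\!][\![\mathbf v]\!]\ \text{ if }\mathbf u,\mathbf v\text{ are independent}.\tag{A.1}$$

Moreover, (F1) gives

$$[\![(1-\mathbf E_I)\mathbf u]\!]\le C\Big(\sum_{i\in I}[\![\Delta_i\mathbf u]\!]^2\Big)^{1/2},\qquad\Big\|\Big(\sum_k|P_k\mathbf u|_2^2\Big)^{1/2}\Big\|_M\le C\sqrt d\,[\![\mathbf u]\!].\tag{A.2}$$

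For the first bound, integrate out the indices of $I$ one at a time. For the second, apply (F1) to each coordinate.

**Proof of Theorem 3.1.** Write $\Theta=\Theta(\lambda)$ and $p=M/2$. Put $a_t^2=\sum_s|\mathbf A_{ts}|_2^2$, $b_s^2=\sum_t|\mathbf A_{ts}|_2^2$ and $A^2=\sum_ta_t^2$. Let $\mathbf u_s=\sum_t\mathbf A_{ts}^\top\mathbf z_t$ and $\mathbf v_t=\sum_s\mathbf A_{ts}\mathbf z_s$. By (F1) and Young's inequality, for every $I\subset\mathbf Z$,

$$[\![\textstyle\sum_{i\in I}P_i\mathbf u_s]\!]\le Cb_s,\qquad[\![\sum_{i\in I}P_i\mathbf v_t]\!]\le Ca_t.$$

The first bound improves to $C\Theta b_s$ if $I\subset(-\infty,s]$, since only lags of at least $\lambda$ then occur. Expand the quadratic form into the terms $(P_i\mathbf z_t)^\top\mathbf A_{ts}P_k\mathbf z_s$. The series converges absolutely in $L^p$.

*Terms with $i>k$.* For fixed $j=s-k$, the variables $(\sum_{i>s-j}P_i\mathbf u_s)^\top P_{s-j}\mathbf z_s$ are reverse martingale differences in $s$. The part of the first factor with $i>s$ is independent of the second factor. By (A.1), each variable has $L^p$ norm at most $C(\sqrt d+d\Theta)\delta_jb_s$. Applying (F1) and summing over $j$ gives $C(\sqrt d+d\Theta)A$.

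*Terms with $i<k$.* For fixed $n=t-i\ge\lambda$, the variables $(P_{t-n}\mathbf z_t)^\top\sum_{k>t-n}P_k\mathbf v_t$ are reverse martingale differences in $t$, with norms at most $Cd\delta_na_t$. They contribute at most $Cd\Theta A$.

*Terms with $i=k$.* These add up to $\sum_tG_t$, where

$$G_t=\sum_{k\le t-\lambda}(P_k\mathbf z_t)^\top P_k\mathbf v_t,\qquad\|G_t\|_p\le Cd\Theta a_t.$$

Let $\bar G_t=\mathbf E[G_t\mid e_{t-m+1},\dots,e_t]$. These variables are independent within each residue class modulo $m$, so $\|\sum_t(\bar G_t-\mathbf EG_t)\|_p\le C\sqrt m\,d\Theta A$. The remainder is

$$\sum_t(G_t-\bar G_t)=\sum_iP_iF_i,\qquad F_i=\sum_{t\ge i+m}G_t.$$

Fix $i$, and let a prime denote replacement of $e_i$ by an independent copy. Then $\|P_iF_i\|_p\le\|F_i-F_i'\|_p$. Treating $(e_i,e_i')$ as a single innovation in the definition of $P_k$, we have

$$G_t-G_t'=\sum_k\big(P_k(\mathbf z_t-\mathbf z_t')\big)^\top P_k\mathbf v_t+\sum_{n\ge\lambda}\sum_s(P_{t-n}\mathbf z_t')^\top\mathbf A_{ts}P_{t-n}(\mathbf z_s-\mathbf z_s').$$

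By Cauchy–Schwarz in $k$ and (A.2), the first sum has norm at most $Cd\delta_{t-i}a_t$. In the second, fix $n$ and $s$ and sum over $t\ge i+m$. Cauchy–Schwarz in $t$ and (A.2) bound the result by $Cd\delta_nb_s\delta_{s-i}$. Therefore

$$\|P_iF_i\|_p\le Cd\sum_{t\ge i+m}\delta_{t-i}a_t+Cd\Theta\sum_s\delta_{s-i}b_s.$$

By (F1) and Young's inequality, the remainder has norm at most $Cd(\Theta(m)+\Theta)A$. The total is at most $C(\sqrt d+d\sqrt m\,\lambda^{-\alpha}+dm^{-\alpha})A$. The choice $m=\lfloor\lambda^{2\alpha/(2\alpha+1)}\rfloor$ proves (3.1).

*Optimality.* Take $\mathbf A_{ts}=\mathbf I$ if $t-s=\lambda$, and zero otherwise. Standard Gaussian white noise $\mathbf g_t$ gives $L^2$ norm $\sqrt d\,A$.

For the other term, keep the same $m$, take independent random signs $\varepsilon_t$, and let

$$\mathbf z_t=\mathbf g_t+\lambda^{-\alpha}\xi_t\mathbf g_{t-\lambda},\qquad\xi_t=m^{-1/2}\sum_{j=0}^{m-1}\varepsilon_{t-j}.$$

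Here $\delta_0\le C$, $\delta_j\le C\lambda^{-\alpha}m^{-1/2}$ for $1\le j<m$, and $\delta_\lambda\le C\lambda^{-\alpha}$. All other $\delta_j$ vanish. Definition 2 holds because $\lambda^{-\alpha}\sqrt m\le m^{-\alpha}$. Given the signs, the quadratic form has mean $d\lambda^{-\alpha}\sum_{t=\lambda+1}^T\xi_t$. Since $T-\lambda\ge m$, the standard deviation of this mean is at least $cd\lambda^{-\alpha}\sqrt m\,A$, as required. ∎

## Appendix B. A decomposition of inner products

The first lemma bounds a sum of inner products of independent vectors. The sets of innovations that make the two vectors independent may change from term to term.

**Lemma B.1.** *For finitely many pairs $(t,s)$, let $\mathbf u_{ts},\mathbf v_{ts}\in\mathbf R^d$ be centered functions of the innovations in disjoint sets $I_{ts},I'_{ts}$. Suppose that $[\![\Delta_i\mathbf u_{ts}]\!]\le\eta_{t-i}$ and $[\![\Delta_k\mathbf v_{ts}]\!]\le\eta'_{s-k}$. Then, for all real $a_{ts}$,*

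$$\Big\|\sum a_{ts}\mathbf u_{ts}^\top\mathbf v_{ts}\Big\|_2\le\sqrt{2d}\,|\eta|_{\ell^1}|\eta'|_{\ell^1}|a|_F.$$

*The same bound holds if the $\mathbf v_{ts}$ are driven by a second, independent innovation sequence.*

**Proof.** For $\pi=(t,s)$, put $F_\pi=\mathbf u_\pi^\top\mathbf v_\pi$ and

$$c_\pi(i,k)=\|\Delta_i\Delta_kF_\pi\|_2\,\mathbf 1\{i\in I_\pi,\ k\in I'_\pi\}\le\sqrt d\,\eta_{t-i}\eta'_{s-k}.$$

The inequality follows from (A.1).

A component $F_\pi^S$ vanishes unless $S\subset I_\pi\cup I_\pi'$ and $S$ meets both sets. So if $F^S_\pi$ and $F^S_{\pi'}$ are both nonzero, we obtain two partitions of $S$ into two nonempty parts. Their $2\times2$ table of intersections has no empty row or column, so one of its two diagonals consists of nonempty cells. Thus $S$ contains $i\in I_\pi$ and $k\in I'_\pi$ such that $(i,k)$ or $(k,i)$ lies in $I_{\pi'}\times I'_{\pi'}$.

The operator $\Delta_i\Delta_k$ retains exactly the components with $i,k\in S$. Cauchy–Schwarz over these components gives

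$$|\mathbf EF_\pi F_{\pi'}|\le\sum_S\|F^S_\pi\|_2\|F^S_{\pi'}\|_2\le\sum_{i,k}c_\pi(i,k)\big(c_{\pi'}(i,k)+c_{\pi'}(k,i)\big).$$

With $B_{ik}=\sum_\pi|a_\pi|c_\pi(i,k)$, the squared norm is therefore at most $2|B|_F^2$. Young's inequality on $\mathbf Z^2$ finishes the proof. For the last assertion, index the innovations by two copies of $\mathbf Z$. ∎

The next lemma is needed only when $M<4$.

**Lemma B.2.** *Let $2<M<4$ and $\tau\ge1$. Let $\Omega\subset\mathbf Z$ have $k\ge1$ elements, and let $s$ range over at most $2H$ integers. Suppose that $F_s\ge0$ and $0\le G_s\le\tau$ have $L^M$ norms at most one and are conditionally independent given $\mathcal G_s=\sigma(e_{s-j}:j\in\Omega)$. Then*

$$\Big\|\sum_sF_sG_s\Big\|_2\le C\big(H+\sqrt{kH}\,\tau^{2-M/2}\big).$$

**Proof.** Put $b_s=1\vee\mathbf E[G_s^M\mid\mathcal G_s]^{1/M}$ and $a_s=F_sG_s/b_s$. Then $1\le b_s\le\tau$ and $\mathbf Eb_s^M\le2$. Conditional independence gives $\mathbf Ea_s^M\le1$.

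Define $M',\rho,\nu$ by $1/M'=1-1/M$, $1/\rho=1/2-1/M$ and $\nu=\rho/M'$. Note that $(\nu-1)/\rho=1/2$. Let $N_i=\#\{s:b_s\ge2^i\}$. Hölder's inequality, applied first to the sum and then to the expectation, gives

$$\Big\|\sum_sa_sb_s\Big\|_2\le(2H)^{1/M}\Big\|\Big(\sum_sb_s^{M'}\Big)^{1/M'}\Big\|_\rho\le(2H)^{1/M}\sum_{1\le2^i\le\tau}2^{i+1}(\mathbf EN_i^\nu)^{1/\rho}.\tag{B.1}$$

Let $\mu_i=\mathbf EN_i\le4H2^{-iM}$. Each innovation enters at most $k$ of the $b_s$, so (F3) gives $\mathbf E\exp(N_i/k)\le\exp(2\mu_i/k)$. If $\mu_i\le k$, the inequality $x^\nu\le C(e^x-1)$ yields $\mathbf EN_i^\nu\le Ck^{\nu-1}\mu_i$. If $\mu_i>k$, Jensen's inequality yields $\mathbf E\exp(N_i/\mu_i)\le e^2$, and so $\mathbf EN_i^\nu\le C\mu_i^\nu$. In both cases,

$$2^i(\mathbf EN_i^\nu)^{1/\rho}\le CH^{1/M'}2^{i(2-M)}+C\sqrt k\,H^{1/\rho}2^{i(2-M/2)}.$$

Summing the two geometric series in (B.1) proves the lemma. ∎

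Write $\mathbf z_t^{[m]}=\mathbf E[\mathbf z_t\mid e_{t-m+1},\dots,e_t]$, with $\mathbf z_t^{[0]}=0$. Call an array $Z_{ts}$ built from a $d$-dimensional series *$\kappa$-bounded* if

$$\Big\|\sum_{t-s\ge\lambda_1}a_{ts}Z_{ts}\Big\|_2\le\kappa\sqrt d\,|a|_F\quad\text{for all real arrays }a.$$

**Proposition B.3.** *Let $\mathbf z_t$ satisfy Definition 2 with $M>2$ and $\alpha>0$. Let $1\le m\le\lambda_1$ and $\Theta=\Theta(\lambda_1)$. For $t-s\ge\lambda_1$ there is a decomposition*

$$\mathbf z_t^\top\mathbf z_s=\mathbf z_t^{[m]\top}\mathbf z_s^{[m]}+N_{ts}+D_{ts}$$

*with the following properties.*

*(a) The first two arrays are centered. The first is $C$-bounded, and $N$ is $Cm^{-\alpha^2/(\alpha+1)}$-bounded.*

*(b) $\|D_{s+\ell,s}\|_{M/2}\le d\gamma_\ell$, where $\sum_{\ell\ge\lambda_1}\gamma_\ell^2\le C\Theta^2$.*

*(c) With $\lambda_1\le\ell\le\lambda_2$ and $1\le s,v\le T-\ell$, put $\mathcal D^2=\sum_{\ell,v}\big(\sum_{s:|s-v|\le h}|D_{s+\ell,s}|\big)^2$. Then*

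$$\mathbf E\mathcal D\le Cd\Theta\sqrt{TH(H+T^{4/M-1})}.$$

**Proof.** *Sorting the lags.* Fix $\lambda\ge0$. List the lags $j\ge\lambda$ with $\delta_j>0$ so that their coefficients are $\delta_1^*\ge\delta_2^*\ge\cdots$, padding this sequence with zeros if it is finite. Let $J_r$ consist of the first $2^r$ lags, or all of them if there are fewer, and let $J_{-1}=\emptyset$.

Consider the conditional expectations of $\mathbf z_t$ given the innovations at lags in $[0,\lambda)\cup J_r$, for $r\ge-1$. They start at $\mathbf z_t^{[\lambda]}$. By (A.2) they converge to $\mathbf z_t$, and the $r$th increment has $[\![\cdot]\!]$-norm at most

$$\beta_r=C\Big(\sum_{j\in J_r\setminus J_{r-1}}\delta_j^2\Big)^{1/2}.$$

Since $\delta^*$ is nonincreasing,

$$\sum_{r\ge0}2^{r/2}\beta_r\le C\sum_{r\ge0}2^r\delta^*_{2^r}\le C\Theta(\lambda).\tag{B.2}$$

We use this construction twice. For $\lambda=\lambda_1$, denote the increments, sets and bounds by $\mathbf p_{t,r},J_r,\beta_r$. For $\lambda=0$, denote them by $\mathbf q_{s,n},J'_n,\beta'_n$. Thus

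$$\mathbf z_t=\mathbf z_t^{[\lambda_1]}+\sum_r\mathbf p_{t,r},\qquad\mathbf z_s=\sum_n\mathbf q_{s,n}.$$

For $\ell\ge\lambda_1$, the only innovations shared by $\mathbf p_{s+\ell,r}$ and $\mathbf q_{s,n}$ are the $e_{s-j}$ with $j$ in

$$\Omega_\ell^{rn}=\{j\in J'_n:\ j+\ell\in J_r\}.$$

Each pair in $J_n'\times J_r$ determines $\ell$, so

$$\sum_\ell|\Omega^{rn}_\ell|\le2^{r+n}.\tag{B.3}$$

Define

$$
\begin{aligned}
D_{ts}&=\sum_{r,n}\mathbf 1\{\Omega^{rn}_{t-s}\ne\emptyset\}\,\mathbf p_{t,r}^\top\mathbf q_{s,n},\\
N_{ts}&=(\mathbf z_t^{[\lambda_1]}-\mathbf z_t^{[m]})^\top\mathbf z_s+\mathbf z_t^{[m]\top}(\mathbf z_s-\mathbf z_s^{[m]})+\sum_{r,n}\mathbf 1\{\Omega^{rn}_{t-s}=\emptyset\}\,\mathbf p_{t,r}^\top\mathbf q_{s,n}.
\end{aligned}
$$

The series converge absolutely in $L^{M/2}$, and the decomposition holds.

*Proof of (a).* Every product outside $D$ has centered factors that depend on disjoint sets of innovations. Each factor is a conditional expectation of $\mathbf z_t$ or $\mathbf z_s$, or a difference of two such expectations. If a factor has norm at most $\beta$, applying $\Delta$ at lag $j$ gives norm at most $2\min(\delta_j,\beta)$. Also,

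$$\sum_j\min(\delta_j,\beta)\le\inf_{k\ge0}\big(k\beta+\Theta(k)\big)\le C\beta^{\alpha/(\alpha+1)}.$$

The two differences involving $\mathbf z^{[m]}$ have norm at most $Cm^{-\alpha}$ by (A.2). By (B.2), $\beta_r\le Cm^{-\alpha}2^{-r/2}$ and $\beta'_n\le C2^{-n/2}$. Apply Lemma B.1 to each product, and sum the resulting geometric series in $r$ and $n$.

*Proof of (b).* By (A.1), we may take $\gamma_\ell=\sum_{r,n}\beta_r\beta'_n\mathbf 1\{\Omega_\ell^{rn}\ne\emptyset\}$. By (B.3) and (B.2),

$$|\gamma|_{\ell^2}\le\sum_{r,n}2^{(r+n)/2}\beta_r\beta'_n\le C\Theta.$$

*Proof of (c).* Fix $r,n$ with $\beta_r\beta'_n>0$. Put $F_t=|\mathbf p_{t,r}|_2/(\sqrt d\beta_r)$ and $G_s=|\mathbf q_{s,n}|_2/(\sqrt d\beta'_n)$. Both have $L^M$ norm at most one. Let

$$W^2=\sum_{\ell:\,\Omega^{rn}_\ell\ne\emptyset}\ \sum_v\Big(\sum_{s:|s-v|\le h}F_{s+\ell}G_s\Big)^2.$$

By Minkowski's inequality and (B.2), it suffices to show that

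$$\mathbf EW\le C\Lambda,\qquad\Lambda^2:=2^{r+n}TH(H+T^{4/M-1}).$$

For $M\ge4$ this follows from $\|F_{s+\ell}G_s\|_2\le1$ and (B.3).

For $M<4$, let $W_i$ be $W$ with $G_s$ replaced by $G_s\wedge\tau_i$, where $\tau_i=2^iT^{1/M}$. The variables $F_{s+\ell}$ and $G_s\wedge\tau_i$ are conditionally independent given their shared innovations. Lemma B.2 and (B.3) give

$$\|W_i\|_2^2\le CT\sum_\ell|\Omega_\ell^{rn}|\,(H^2+H\tau_i^{4-M})\le C2^{i(4-M)}\Lambda^2.$$

On the event $\max_sG_s\le\tau_i$ we have $W=W_i$, and its complement has probability at most $2^{-iM}$. By Cauchy–Schwarz,

$$\mathbf EW\le\|W_0\|_2+\sum_{i\ge1}2^{-(i-1)M/2}\|W_i\|_2\le C\Lambda\sum_{i\ge0}2^{i(2-M)}\le C\Lambda.\qquad∎$$

## Appendix C. Sufficiency in Theorems 3.2 and 3.3

Assume (1.1). Then $\lambda_1\to\infty$, because $\mathfrak a_T\ge\lambda_1^{-4\alpha}$. For real weights $w$ on $\mathcal I$ and arrays $Z,Z'$, put

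$$B_w(Z,Z')=\frac1{\mathcal U}\sum_{\mathcal I}w_{tsuv}Z_{ts}Z'_{uv},\qquad R_w=B_w(X,Y).$$

Suppose that $Z$ is a $\kappa$-bounded array for $\mathbf x$ and $Z'$ is a $\kappa'$-bounded array for $\mathbf y$. Conditioning on $Z'$ and using the two bounds in turn gives

$$\|B_w(Z,Z')\|_2\le\kappa\kappa'\,|w|_F/\sqrt{TLH}.\tag{C.1}$$

In particular, $\sigma_T\le C$ by the last assertion of Lemma B.1.

Fix $m\ge2$, and let $T$ be large enough that $\lambda_1\ge m^2$. Divide time into consecutive blocks of length $m^2$. Put $\tilde{\mathbf x}_t=0$ at the first $m$ times of each block, and $\tilde{\mathbf x}_t=\mathbf x_t^{[m]}$ otherwise. Define $\tilde{\mathbf y}$ in the same way. A tilde on a statistic means that it is computed from these series. Their blocks are independent, and indices at distance at least $\lambda_1$ lie in different blocks.

**Lemma C.1.** *Let $\epsilon_m=C(m^{-\alpha^2/(\alpha+1)}+m^{-1/2})$. For every probability measure $\pi$ on weights bounded by $2$,*

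$$\mathbf E\Big(\int(R_w-\tilde R_w)^2\,\pi(dw)\Big)^{1/2}\le\epsilon_m+C\sqrt{\mathfrak a_T}+C\sqrt{\mathfrak b_T}.$$

*Also $|\sigma_T-\|\tilde R_1\|_2|\le\epsilon_m$. If $M\ge4$, then $\|\widehat R^\dagger-\tilde R_1\|_2\le\epsilon_m+C\sqrt{\mathfrak a_T}+C\sqrt{\mathfrak b_T}$.*

**Proof.** Use Proposition B.3 to write $X=Z^x+D^x$, where $Z^x=X^{[m]}+N^x$ and $X_{ts}^{[m]}=\mathbf x_t^{[m]\top}\mathbf x_s^{[m]}$. Do the same for $Y$.

By independence and part (b),

$$\mathbf E\sup_w|B_w(D^x,D^y)|\le C\,THd_1d_2\lambda_1^{-2\alpha}/\mathcal U=C\sqrt{\mathfrak a_T}.$$

Given the innovations of $\mathbf x$, part (a) bounds the second moment of $B_w(D^x,Z^y)$ by $Cd_2\mathcal D_x^2/\mathcal U^2$, for every $w$. By conditional Jensen and part (c), this term contributes at most $C\sqrt{d_2}\,\mathbf E\mathcal D_x/\mathcal U\le C\sqrt{\mathfrak b_T}$. The term $B_w(Z^x,D^y)$ is symmetric.

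By (C.1) and part (a), replacing $(Z^x,Z^y)$ by $(X^{[m]},Y^{[m]})$ costs at most $Cm^{-\alpha^2/(\alpha+1)}$ in $L^2$. Passing to $\tilde R_w$ then deletes at most $8LH(T/m+m)\le16TLH/m$ quadruples. By (C.1), this costs at most $Cm^{-1/2}$. The first claim follows.

The same two approximations apply to the statistic in (3.2), by the last assertion of Lemma B.1. After they are made, the use of independent copies no longer affects the variance. Indeed, $\mathbf E\tilde X_{ts}\tilde X_{t's'}$ vanishes unless $t,t'$ share a block and $s,s'$ share a block. In that case the two blocks are independent. This proves the second claim.

Finally, let $M\ge4$. Then $X-\mathbf EX=Z^x+\bar D^x$, where $\bar D^x=D^x-\mathbf ED^x$ satisfies $\|\bar D^x_{s+\ell,s}\|_2\le d_1\gamma_\ell$. The triangle inequality and independence give $\|B_1(\bar D^x,\bar D^y)\|_2\le C\sqrt{\mathfrak a_T}$. Conditioning as above gives

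$$\|B_1(\bar D^x,Z^y)\|_2^2\le Cd_2TH^2d_1^2\lambda_1^{-2\alpha}/\mathcal U^2\le C\mathfrak b_T.$$

The other mixed term is symmetric, and $B_1(Z^x,Z^y)$ has already been treated. ∎

**Lemma C.2.** *Fix $m$. For any uniformly bounded sequence of weights, $\|\tilde R_w\|_M\le C_m$. Along any subsequence on which $\mathrm{Var}(\tilde R_w)\to v$, we have $\tilde R_w\Rightarrow N(0,v)$.*

**Proof.** *Moments.* Consider any two independent centered series that have independent blocks and bounded $[\![\cdot]\!]$-norms. Restrict $t$ and $s$ to fixed residue classes modulo $m^2$, with $t-s\ge\lambda_1$. The variables $\tilde{\mathbf x}_t^\top\sum_sa_{ts}\tilde{\mathbf x}_s$ are then martingale differences in $t$, and each inner sum has independent terms. Two applications of (F1), together with (A.1), give

$$\Big\|\sum a_{ts}\tilde X_{ts}\Big\|_M\le C_m\sqrt{d_1}\,|a|_F.$$

Conditioning on $\tilde{\mathbf y}$ and using Minkowski's inequality, we obtain

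$$\|\tilde R_w\|_M\le C_m|w|_F/\sqrt{TLH}.\tag{C.2}$$

*Gaussian replacement.* Replace the blocks of the two series, one at a time, by independent centered Gaussian blocks with the same covariances. Bound (C.2) applies at every stage. The statistic is affine in the block being replaced. Its linear part involves at most $4m^2LH$ quadruples, so it has $L^M$ norm at most $C_mT^{-1/2}$.

The first two conditional moments of this linear part are unchanged by the replacement. With $p=M\wedge3$, Taylor's formula shows that each step changes the characteristic function at a fixed argument by $O(T^{-p/2})$. The total change is $O(T^{1-p/2})=o(1)$.

*The Gaussian case.* Let $f$ be the array with entry $w_{tsuv}/\mathcal U$ at $((t,i),(s,i),(u,k),(v,k))$, for $(t,s,u,v)\in\mathcal I$, $i\le d_1$ and $k\le d_2$. All other entries are zero. The squared spectral norm of a matrix is at most its largest absolute row sum times its largest absolute column sum. This gives the following bounds for the flattenings of $f$.

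| Grouping | Squared spectral norm at most |
|---|---|
| one index against three | $C(d_1\vee d_2)LH/\mathcal U^2\le C/T$ |
| $ts$ against $uv$ | $Cd_1d_2H^2/\mathcal U^2=CH/(TL)$ |
| $tu$ against $sv$, or $tv$ against $su$ | $CL^2/\mathcal U^2=CL/(THd_1d_2)$ |

All of these tend to zero.

Write the Gaussian series as block-diagonal matrices, of norm at most $C_m$, applied to standard normal vectors. The statistic remains multilinear because $t,s$ lie in different blocks, as do $u,v$. This change of variables multiplies flattening norms by at most $C_m$. Symmetrization does not increase their maximum. Now (F5) gives the claim if $v>0$, and the case $v=0$ is immediate. ∎

**Sufficiency in Theorem 3.2.** Apply Lemma C.1 with $\pi$ concentrated at $w\equiv1$, and then Lemma C.2. For every real $\xi$,

$$\limsup_T\big|\mathbf Ee^{i\xi\widehat R}-e^{-\xi^2\sigma_T^2/2}\big|\le C|\xi|\epsilon_m.$$

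Let $m\to\infty$. Since $\sigma_T$ is eventually bounded away from zero and infinity, (3.3) follows by passing to subsequences on which $\sigma_T$ converges. The assertion about $\widehat R^\dagger$ follows from the last two claims of Lemma C.1 and $\mathbf E\widehat R^\dagger=0$. ∎

**Sufficiency in Theorem 3.3.** Statement (3.4) is equivalent to $V-\sigma_T^2\to_p0$.

Let $\zeta$ have characteristic function $K$, and let $\psi$ be independent and uniform on $[0,2\pi]$. Denote by $\mu$ the law of the sequence $c_n=\sqrt2\cos(n\zeta/\mathcal K_T+\psi)$. Then $\int c_nc_{n'}\,d\mu=K_{nn'}$. Identifying $c$ with the weights $w_{tsuv}=c_{t\vee u}$, we get

$$V=\int R_c^2\,d\mu(c).\tag{C.3}$$

Lemma C.1 gives $\mathbf E|V^{1/2}-\tilde V^{1/2}|\le\epsilon_m+o(1)$. It therefore suffices to prove $\tilde V-\mathbf E\tilde R_1^2\to_p0$ for each fixed $m$.

Let $\Gamma_{nn'}=\mathbf E\tilde O_n\tilde O_{n'}$. By (C.1), $|\Gamma_{nn'}|\le C/T$. Each $\tilde O_n$ has mean zero given the earlier blocks, so $\Gamma_{nn'}=0$ when $n,n'$ lie in different blocks. Since $\mathcal K_T\to\infty$,

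$$\mathbf E\tilde V-\mathbf E\tilde R_1^2=\sum_{n,n'}\Gamma_{nn'}(K_{nn'}-1)\to0.$$

Next, $\sum_jK_{nj}\le C(1+\mathcal K_T)$, and hence

$$\iint\mathrm{Cov}(\tilde R_c,\tilde R_{c'})^2\,d\mu(c)\,d\mu(c')=\sum_{n,n',j,j'}\Gamma_{nn'}\Gamma_{jj'}K_{nj}K_{n'j'}\le\frac{C_m(1+\mathcal K_T)}T\to0.\tag{C.4}$$

Fix $N$ and put $\chi(x)=x^2\wedge N$. Take any sequence of pairs $c,c'$ with $\mathrm{Cov}(\tilde R_c,\tilde R_{c'})\to0$. By Lemma C.2 and the Cramér–Wold device, every subsequential limit of $(\tilde R_c,\tilde R_{c'})$ has independent Gaussian coordinates. Thus $\mathrm{Cov}(\chi(\tilde R_c),\chi(\tilde R_{c'}))\to0$.

This holds along every such sequence. So for each $\epsilon>0$ there is $\eta>0$ such that, for large $T$, the second covariance is at most $\epsilon$ in absolute value whenever the first is at most $\eta$. Together with (C.4), this gives $\mathrm{Var}\int\chi(\tilde R_c)\,d\mu\to0$.

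Finally, Lemma C.2 gives $\mathbf E|\tilde V-\int\chi(\tilde R_c)\,d\mu|\le C_mN^{1-M/2}$. Letting $N\to\infty$ proves $\tilde V-\mathbf E\tilde V\to_p0$. The statement about the rejection probability follows from Slutsky's lemma. ∎

## Appendix D. Necessity and proof of Corollary 3.4

Below, $\mathbf g_t$ and $\mathbf f_t$ are independent standard Gaussian white noises of dimensions $d_1$ and $d_2$. In every example the stacked covariance matrices have eigenvalues at least $1/4$, so $\sigma_T\asymp1$. When a condition fails, we pass to a subsequence on which the corresponding quantity is bounded away from zero and $\sigma_T$ converges.

**Necessity of $\mathfrak c_T\to0$.** Take $\mathbf x=\mathbf g$ and $\mathbf y=\mathbf f$. The coefficient array of $\widehat R$ is the array $f$ of Lemma C.2 with $w\equiv1$. A nonnegative $a\times b$ matrix has spectral norm at least the sum of its entries divided by $\sqrt{ab}$.

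In the flattening of $ts$ against $uv$, keep the nonzero rows and columns of lag $\lambda_1$. There are at most $Td_1$ rows and $Td_2$ columns, with at least $d_1d_2TH/4$ nonzero entries. The norm is thus at least $\frac14\sqrt{H/(TL)}$.

In the flattening of $tu$ against $sv$, keep the rows with $t=u$ and the columns with $s=v$. There are $Td_1d_2$ of each, with at least $d_1d_2TL/8$ nonzero entries. The norm is thus at least $\frac18\sqrt{L/(THd_1d_2)}$.

The symmetrization of $f$ dominates $f/24$ entrywise. So one of its flattenings has norm at least $c\sqrt{\mathfrak c_T}$, and (F5) rules out (3.3). ∎

**Necessity of $\mathfrak a_T+\mathfrak b_T\to0$.** By symmetry, assume $d_1\ge d_2$. Let $\theta=\lambda_1^{-\alpha}/2$. Let the $\rho_t$ be independent of each other and of the noises, equal to $T^{1/M}$ with probability $1/T$ and to $1$ otherwise. Set

$$\mathbf x_t=\rho_t\mathbf g_t+\theta\rho_{t-\lambda_1}\mathbf g_{t-\lambda_1},\qquad\mathbf y_t=\mathbf f_t+\theta\mathbf f_{t-\lambda_1}.\tag{D.1}$$

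Since $\mathbf E\rho_t^M\le2$, this is a null model. Let $\bar\sigma_T^2$ be the value of (3.2) when $\rho\equiv1$. Then $\sigma_T^2=(\mathbf E\rho_1^2)^2\bar\sigma_T^2=\bar\sigma_T^2+o(1)$, because $M>2$.

Given $\rho$, the series $\mathbf x$ is Gaussian with covariances $r_{ts}\mathbf I$. The $r_{ts}$ are nonnegative and are at least their values at $\rho\equiv1$. Also $r_{s+\lambda_1,s}=\theta\rho_s^2$. By Isserlis' formula,

$$\mathbf E[X_{ts}X_{t's'}\mid\rho]=d_1^2r_{ts}r_{t's'}+d_1r_{tt'}r_{ss'}+d_1r_{ts'}r_{st'},\tag{D.2}$$

and likewise for $Y$. Hence $\mathbf E[\widehat R^2\mid\rho]$ is a sum of nine nonnegative groups of terms. We keep three: the product of the two second terms, the product of the two first terms, and the product of the first term for $X$ with the second for $Y$. In the last we keep only $(u,v)=(u',v')$. This gives

$$\mathbf E[\widehat R^2\mid\rho]\ge\bar\sigma_T^2+\Big(\frac{\theta^2d_1d_2TH}{4\,\mathcal U}\Big)^2+\frac{\theta^2d_1^2d_2}{\mathcal U^2}\sum_v\Big(\sum_{s:|s-v|\le h}\rho_s^2\Big)^2,$$

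where $1\le s,v\le T-\lambda_1$.

Let $\mathcal E$ be the event that $\rho_s=T^{1/M}$ for some such $s$. Then $\mathbf{pr}(\mathcal E)\ge1-e^{-1/2}$. On $\mathcal E$, the last sum is at least $c(TH^2+HT^{4/M})$. Therefore

$$\mathbf E[\widehat R^2\mid\rho]\ge\bar\sigma_T^2+c(\mathfrak a_T+\mathfrak b_T)\mathbf 1_{\mathcal E}\ge\bar\sigma_T^2+c_1\mathbf 1_{\mathcal E}$$

along the subsequence, for a constant $c_1>0$.

If a Gaussian polynomial $Z$ of degree at most four has $\mathbf EZ^2\ge v$, then $\mathbf E(Z^2\wedge N)\ge v-Cv^2/N$. To see this, scale $Z$ down to second moment $v$, and use $x\wedge N\ge x-x^2/N$ with (F4). Applying this conditionally on $\rho$ gives

$$\mathbf E(\widehat R^2\wedge N)\ge\sigma_T^2+c_1(1-e^{-1/2})-C/N-o(1).$$

But (3.3) would imply $\mathbf E(\widehat R^2\wedge N)\le\sigma_T^2+o(1)$, a contradiction for large fixed $N$. This completes the proof of Theorem 3.2. ∎

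**Necessity of $\mathcal K_T\to\infty$.** Suppose that $\mathcal K_T$ is bounded along a subsequence. An integrable characteristic function is not periodic, so $K(x)<1$ for $x\ne0$. Thus $K(1/\mathcal K_T)\le1-c$.

Take $\mathbf x_t=\mathbf g_t+\mathbf g_{t-1}/2$ and $\mathbf y_t=\mathbf f_t+\mathbf f_{t-1}/2$. For $\lambda_1\ge2$, the arrays $X$ and $Y$ are $C$-bounded by Lemma B.1. Hence (C.1), (F4) and (3.3) give $\mathbf E\widehat R^2=\sigma_T^2+o(1)$.

By (D.2), all $\mathbf EO_nO_{n'}$ are nonnegative. Pairing each quadruple with its shift by one gives, for large $T$,

$$\sum_n\mathbf EO_nO_{n+1}\ge\frac{d_1d_2(|\mathcal I|-2LH)}{16\,\mathcal U^2}\ge c.$$

Consequently $\mathbf EV\le\sigma_T^2-c$ for large $T$. Since $V\ge0$, Fatou's lemma excludes $V-\sigma_T^2\to_p0$. ∎

**Necessity of $\mathcal K_T/T\to0$.** Suppose that $\mathcal K_T\ge cT$ along a subsequence, and take $\mathbf x=\mathbf g$ and $\mathbf y=\mathbf f$. The $O_n$ are orthogonal, and their variances $v_n$ sum to $\sigma_T^2$. All Gaussian pairings contribute nonnegatively, so

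$$\mathbf E[O_nO_{n'}\widehat R^2]\ge\sigma_T^2\,\mathbf EO_nO_{n'}+2v_nv_{n'}.$$

Divide $\{1,\dots,T\}$ into a bounded number of intervals within which $K_{nn'}\ge1/2$. By Cauchy–Schwarz over the intervals,

$$\mathbf E[V\widehat R^2]\ge\sigma_T^4+2\sum_{n,n'}K_{nn'}v_nv_{n'}\ge(1+c)\sigma_T^4.$$

By (C.3) and (F4), both $V$ and $\widehat R$ are bounded in every $L^p$. So $V-\sigma_T^2\to_p0$ would force $\mathbf E[V\widehat R^2]-\sigma_T^4\to0$, a contradiction. This completes the proof of Theorem 3.3. ∎

**Proof of Corollary 3.4.** Here $L\asymp T^{\kappa_2}$, so $\mathfrak c_T\to0$ and $\mathfrak a_T\asymp T^{4\alpha(\kappa^*-\kappa_1)}$. Since $d_1\asymp d_2$ and $M\ge8/3$,

$$\mathfrak b_T^2\le C\mathfrak a_T\frac{(H+\sqrt T)^2}{THL}\le C\mathfrak a_T.$$

Parts 1 and 2 now follow from Theorems 3.2 and 3.3.

For part 3, use (D.1) with $\rho\equiv1$ and with $\theta>0$ defined by $\theta^4THd_1d_2/L=\log T$. Since $\mathfrak a_T$ grows like a power of $T$, we have $\theta\le\lambda_1^{-\alpha}/2$ for large $T$. So this is a null model. Only lag $\lambda_1$ contributes to the means, and

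$$\mathbf E\widehat R\ge\tfrac14\sqrt{\log T},\qquad0\le\mathbf EO_n\le2\sqrt{\log T}/T.$$

The matrix $(r_{ts})$ has bounded spectral norm, so (D.2) shows that $X-\mathbf EX$ and $Y-\mathbf EY$ are $C$-bounded. Uniformly over weights bounded by $2$, it follows that

$$\mathrm{Var}(R_w)\le C+\frac{C\theta^2(d_1+d_2)H}{L}\le C+C\sqrt{\frac{H\log T}{TL}}\le C.$$

Hence $\widehat R\ge\frac14\sqrt{\log T}-O_p(1)$. By (C.3),

$$\mathbf EV\le C+\sum_{n,n'}K_{nn'}\,\mathbf EO_n\,\mathbf EO_{n'}\le C+\frac{C(1+\mathcal K_T)\log T}{T}=o(\log T).$$

The test therefore rejects with probability tending to one. ∎

## References

Burkholder, D. L. (1973). Distribution function inequalities for martingales. *Ann. Probab.* 1, 19–42.

Chen, S. X. and Qin, Y.-L. (2010). A two-sample test for high-dimensional data with applications to gene-set testing. *Ann. Statist.* 38, 808–835.

de Jong, R. M. and Davidson, J. (2000). Consistency of kernel estimators of heteroscedastic and autocorrelated covariance matrices. *Econometrica* 68, 407–423.

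Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.* 9, 586–596.

Finner, H. (1992). A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20, 1893–1901.

Gavinsky, D., Lovett, S., Saks, M. and Srinivasan, S. (2015). A tail bound for read-$k$ families of functions. *Random Structures Algorithms* 47, 99–108.

Haugh, L. D. (1976). Checking the independence of two covariance-stationary time series: a univariate residual cross-correlation approach. *J. Amer. Statist. Assoc.* 71, 378–385.

Hong, Y. (1996). Testing for independence between two covariance stationary time series. *Biometrika* 83, 615–625.

Horváth, L. and Rice, G. (2015). Testing for independence between functional time series. *J. Econometrics* 189, 371–382.

Janson, S. (1997). *Gaussian Hilbert Spaces.* Cambridge University Press.

Liu, W. and Wu, W. B. (2010). Asymptotics of spectral density estimates. *Econometric Theory* 26, 1218–1245.

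Nourdin, I., Peccati, G. and Reinert, G. (2010). Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos. *Ann. Probab.* 38, 1947–1985.

Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of multiple stochastic integrals. *Ann. Probab.* 33, 177–193.

Quanz, P. and Dette, H. (2025). Practically significant change points in high dimension – measuring signal strength pro active component. arXiv:2508.21520.

Shao, X. (2010). The dependent wild bootstrap. *J. Amer. Statist. Assoc.* 105, 218–235.

Wang, R. and Shao, X. (2020). Hypothesis testing for high-dimensional time series via self-normalization. *Ann. Statist.* 48, 2728–2758.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci. USA* 102, 14150–14154.

Zhang, Y. (2025). ANOVA for high-dimensional non-stationary time series. arXiv:2509.09079.

Zhang, Y. (2026). Tests for independence of high-dimensional nonstationary time series. arXiv:2606.08498.
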